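# The sharp growth rate of intrinsic linking and knotting in complete graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every embedding of $K_n$ in $\mathbb R^3$ contains a link with $|\mathrm{lk}|\ge cn^{3/2}$ and a knot with $|a_2|\ge cn^3$. Both bounds are optimal up to the constant. The best previous bounds had orders $n$ and $n^2$. This answers a question of Flapan up to constant factors. More generally, for every finite type invariant of knots or links of order exactly $d$, the unavoidable size in $K_n$ is $\Theta(n^{3d/2})$.

## 1. Introduction

All embeddings are piecewise linear, and $a_2$ denotes the second coefficient of the Conway polynomial. Put
$$\lambda(n)=\min_f\max_{J,J'}|\mathrm{lk}(f(J),f(J'))|,\qquad \kappa(n)=\min_f\max_Q|a_2(f(Q))|.$$
Here $f$ runs over embeddings $K_n\to\mathbb R^3$, $(J,J')$ over pairs of disjoint cycles, and $Q$ over cycles.

### Previous results

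- Conway and Gordon [CG] proved $\lambda(6)\ge1$ (as did Sachs) and $\kappa(7)\ge1$.
- Flapan [F] proved $\lambda(n)\ge c\sqrt n$ and $\kappa(n)\ge cn$ for large $n$. She asked for the functions $\varphi(p)=\min\{n:\lambda(n)\ge p\}$ and $\psi(m)=\min\{n:\kappa(n)\ge m\}$.
- Shirai and Taniyama [ST] proved $\lambda(6\cdot2^k)\ge2^k$ and $\kappa(48\cdot2^k)\ge4^k$.
- Morishita and Nikkuni [MN] proved that every embedded $K_{p+q}$ contains a $p$-cycle and a disjoint $q$-cycle with $|\mathrm{lk}|\ge\sqrt{pq}/(3\sqrt{10})$.
- Flapan, Mellor and Naimi [FMN] proved that, given $r$ and $\alpha$, every embedding of a large enough complete graph contains a link $Q_1\cup\dots\cup Q_r$ with all $|\mathrm{lk}(Q_i,Q_j)|\ge\alpha$ and all $|a_2(Q_i)|\ge\alpha$.

To my knowledge, the best known lower bounds for $\lambda$ and $\kappa$ have orders $n$ and $n^2$. The only upper bounds I know are the immediate $O(n^2)$ and $O(n^4)$ given by straight-line embeddings.

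### New results

**Theorem 1.**

(a) For $3\le p\le q$, every embedding of $K_{p+q}$ contains a $p$-cycle and a disjoint $q$-cycle with $|\mathrm{lk}|\ge q\sqrt p/4200$.

(b) For $n\ge16$, every embedding of $K_n$ contains a Hamiltonian cycle with $|a_2|\ge\lfloor n/16\rfloor^3/51200$.

(c) For every $n$ there is an embedding $f_n$ of $K_n$ in which any two disjoint cycles of lengths $p,q$ have $|\mathrm{lk}|\le320\sqrt{npq}$, and every cycle of length $s$ has $|a_2|\le105000\,ns^2$.

Consequently
$$\lambda(n)=\Theta(n^{3/2}),\qquad\kappa(n)=\Theta(n^3),\qquad\varphi(p)=\Theta(p^{2/3}),\qquad\psi(m)=\Theta(m^{1/3}).$$
Part (a) is sharp up to an absolute constant for every pair $p\le q$. The constants are not optimized, and for small $n$ the earlier bounds are numerically better.

The two exponents come from one law. Let $v$ be a real-valued invariant of oriented, ordered $r$-component links. Extend it to links with double points by $v(L_\times)=v(L_+)-v(L_-)$. It has *order at most $d$* if it vanishes whenever there are more than $d$ double points. Its value on a link with exactly $d$ double points then depends only on the chord diagram $D$, and is written $w(D)$. The order is *exactly $d$* if $w\neq0$. For example, $\mathrm{lk}$ has order exactly $1$, and the Conway coefficient $a_{2j}$ has order exactly $2j$.

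**Theorem 2.** Fix $r\ge1$.

(a) Let $v_1,\dots,v_t$ be invariants of $r$-component links, of orders exactly $d_1,\dots,d_t\ge1$. There is $c>0$ such that, for all large $n$, every embedding of $K_n$ contains an $r$-component link $L$ through all the vertices with $|v_i(L)|\ge cn^{3d_i/2}$ for every $i$.

(b) If $v$ has order at most $d$, there is a constant $C_v$ such that $|v(L)|\le C_vn^{3d/2}$ for all $n$ and every $r$-component link $L$ in $f_n(K_n)$.

For example, the unavoidable size of $a_{2j}$ is $\Theta(n^{3j})$. Also, for fixed $r\ge2$, the least number of vertices in the Flapan–Mellor–Naimi theorem is $\Theta(\alpha^{2/3})$.

### Tools and credit

Besides Ramsey's theorem, Hoeffding's inequality and standard linear algebra, we use four published results.

- **Conway–Gordon** [CG]. Every embedded $K_6$ contains two disjoint triangles with odd linking number.
- **Khintchine's inequality** [Sz]. For independent uniform signs $x_i$, we have $\mathbb E|\sum a_ix_i|\ge(\frac12\sum a_i^2)^{1/2}$.
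- **Polyak–Viro** [PV]. In a based knot diagram, $a_2=\sum\mathrm{sign}(x)\,\mathrm{sign}(y)$. The sum is over pairs of crossings met in the order $x$ over, $y$ under, $x$ under, $y$ over.
- **Anti-concentration** ([RV]; see [MNV, Theorem 1.3]). For each $m\ge1$ and $\eta>0$ there is $H$ with the following property. Suppose a real multilinear polynomial $g$ of degree $m$ has $H$ monomials of degree $m$, in pairwise disjoint sets of variables, with coefficients at least $\tau>0$ in absolute value. Then $\Pr(|g(\xi)|<\tau/2)\le\eta$ for independent uniform signs $\xi$.

The random choice of signs in Section 2 is the classical argument for Littlewood's inequality and the Gale–Berlekamp switching game. Section 5 is inspired by Fernandez de la Vega's dyadic argument for ranking random tournaments [V]. Other borrowed ideas are credited where they occur.

Theorem 1 is proved in Sections 2, 3 and 5. Sections 4 and 6 prove Theorem 2. We write $[\mathcal P]$ for the indicator of a statement $\mathcal P$, and $\|\cdot\|$ for the Euclidean operator norm.

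## 2. Large linking numbers

Fix an embedded complete graph. The linking number is defined and bilinear on real 1-cycles supported on disjoint vertex sets. Write $\langle abc\rangle$ for the oriented triangle $ab+bc+ca$.

A *quad* is an ordered quadruple $(a,b,c,d)$ of distinct vertices. It carries two paths, $abcd$ (state $+$) and $acbd$ (state $-$). Their difference is the *quad cycle* $z=\langle abc\rangle+\langle bcd\rangle$.

Orient the four triangles on $\{a,b,c,d\}$ as the boundary of a tetrahedron, and let $F_x$ be the one omitting $x$. Then $\sum_xF_x=0$ and $z=\pm(F_a-F_d)$. This has two consequences.

- **(Q1)** Each $F_x$ is a linear combination of quad cycles on these four vertices, because $4F_x=\sum_y(F_x-F_y)$.
- **(Q2)** A linear functional that is nonzero on some $F_x$ is nonzero on the quad cycle for at least half of the orderings of the four vertices. Indeed, its four values on the $F_x$ are not all equal, so at least three of the six pairs of values differ.

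A *$k$-chain* is a sequence of $k$ vertex-disjoint quads, with quad cycles $z_1,\dots,z_k$. For $x\in\{\pm1\}^k$, let $\pi(x)$ be the path that traverses the $i$-th quad in state $x_i$, with consecutive quads joined by an edge. All these paths have the same endpoints and the same vertex set, and
$$\pi(x)-\pi(-x)=z(x):=\sum_ix_iz_i.$$

A $k$-chain and a disjoint $l$-chain have an integer *linking matrix* $M_{ij}=\mathrm{lk}(z_i,z'_j)$. It satisfies $\mathrm{lk}(z(x),z'(y))=x^{\mathsf T}My$.

For a real $k\times l$ matrix $X$, let $\|X\|_*=\max x^{\mathsf T}Xy$, the maximum taken over sign vectors. Choosing $x$ at random and then $y$ optimally, Khintchine's inequality and Cauchy–Schwarz give
$$\|X\|_*\ \ge\ \sum_j\Big(\frac12\sum_iX_{ij}^2\Big)^{1/2}\ \ge\ \frac1{\sqrt{2k}}\sum_{i,j}|X_{ij}|.\tag{1}$$

**Lemma 3.** Every embedded complete graph on at least $4k+4l$ vertices contains a $k$-chain and a disjoint $l$-chain with $\|M\|_*\ge l\sqrt k/(40\sqrt2)$.

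*Proof.* A six-element set splits into two triples in ten ways. By Conway–Gordon, two random disjoint triangles therefore have nonzero linking number with probability at least $1/10$. So two random disjoint four-element sets contain such a pair of triangles, one in each set, with probability at least $1/10$.

Order the two sets at random and apply (Q2) twice. Two random disjoint quad cycles thus have nonzero linking number with probability at least $1/40$. Hence some choice of the chains gives $M$ at least $kl/40$ nonzero entries. Now apply (1). ∎

**Proof of Theorem 1(a).** Suppose $p\ge4$. Apply Lemma 3 with $k=\lfloor p/4\rfloor\ge p/7$ and $l=\lfloor q/4\rfloor\ge q/7$. Close up the two chains by fixed paths through the unused vertices, obtaining disjoint cycles $J(x)$ and $J'(y)$ of lengths $p$ and $q$.

The number $x^{\mathsf T}My$ is a signed sum of the four numbers $\mathrm{lk}(J(\pm x),J'(\pm y))$. For the best $x,y$, one of these four has absolute value at least
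$$\frac{l\sqrt k}{160\sqrt2}\ge\frac{q\sqrt p}{4200}.$$

Suppose $p=3<q$. By one application of (Q2), a random triangle links a random disjoint quad cycle with probability at least $1/20$. So there are a triangle $T$, a disjoint $l$-chain and signs $y$ with $\mathrm{lk}(T,z'(y))\ge l/20$. One of the cycles $J'(\pm y)$ then has $|\mathrm{lk}|\ge l/40\ge q/280$ with $T$, which suffices.

The case $p=q=3$ is the Conway–Gordon theorem. ∎

## 3. Mixed differences and large $a_2$

Consider an oriented link with $j$ double points. A *switch* is a subarc $\pi^-$ containing no double point, together with an alternative arc $\pi^+$ having the same endpoints. Take $m$ switches such that the sets $\pi_a^+\cup\pi_a^-$ are pairwise disjoint and meet the rest of the link only at their endpoints. We call the rest of the link the *fixed part*.

Put $z_a=\pi_a^+-\pi_a^-$. For $\xi\in\{\pm1\}^m$, let $L_\xi$ be the singular link that uses the arcs $\pi_a^{\xi_a}$. For an invariant $v$ of order at most $d$, put
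$$\Delta=\sum_\xi\xi_1\cdots\xi_m\,v(L_\xi).$$

**Lemma 4.** If $m+2j>2d$, then $\Delta=0$. If $m+2j=2d$, then
$$\Delta=\sum_\mu w(D_\mu)\prod_{\{a,b\}\in\mu}\mathrm{lk}(z_a,z_b).\tag{2}$$
Here $\mu$ runs over the perfect matchings of the switches. The diagram $D_\mu$ has one chord for each double point and one for each pair in $\mu$.

This is a form of Goussarov's theory of interdependent modifications [G, B]. For $a_2$ it is the formula of Taniyama and Yasuhara [TY] used in [F].

*Proof.* We induct on $m$. The case $m=0$ holds by definition.

After a small perturbation, the two arcs of each switch meet only at their endpoints. Deform $\pi_1^+$, rel endpoints, to a parallel copy of $\pi_1^-$. At the end $\Delta=0$ and all $\mathrm{lk}(z_1,z_b)=0$, so the assertions hold there. A generic deformation consists of isotopies and finitely many crossing changes. It therefore suffices to compare the two sides when a crossing of $\pi_1^+$ changes from negative to positive.

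A crossing with $\pi_1^-$ affects nothing.

A crossing with $\pi_1^+$ itself or with the fixed part affects no $\mathrm{lk}(z_a,z_b)$. It changes $\Delta$ by a mixed difference with $m-1$ switches and $j+1$ double points. This vanishes by induction.

A crossing with $\pi_b^\eta$, where $b\ne1$ and $\eta=\pm1$, changes $\mathrm{lk}(z_1,z_b)$ by $\eta$. It changes $\Delta$ by $\eta\Delta'$, where $\Delta'$ is the mixed difference over the other $m-2$ switches, with a new double point joining arcs $1$ and $b$. If $m+2j>2d$, then $\Delta'=0$ by induction. If $m+2j=2d$, then by induction $\Delta'$ is the coefficient of $\mathrm{lk}(z_1,z_b)$ on the right of (2). So the two sides change equally. ∎

**Proof of Theorem 1(b).** For $a_2$, the weight $w$ is $1$ on two crossing chords and $0$ on two non-crossing chords. For four switches in cyclic order on a knot, (2) therefore reads
$$\Delta=\mathrm{lk}(z_1,z_3)\,\mathrm{lk}(z_2,z_4).$$

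A chain with a sign vector $x$ gives a switch $\pi^\pm=\pi(\pm x)$. Let $k=\lfloor n/16\rfloor$ and apply Lemma 3 in two disjoint copies of $K_{8k}$. This gives four switches for which $\mathrm{lk}(z_1,z_3)$ and $\mathrm{lk}(z_2,z_4)$ are both at least $k^{3/2}/(40\sqrt2)$.

Join them, in the order $1,2,3,4$, into a Hamiltonian cycle. Then $\Delta\ge k^3/3200$, so one of the sixteen knots $L_\xi$ has $|a_2|\ge k^3/51200$. ∎

## 4. The lower bound for all finite type invariants

For a general invariant, the terms of (2) may cancel. We overcome this by bounding how well linking matrices can be approximated by matrices of small rank.

**Lemma 5.** For each $m$ there are $N$ and $\delta>0$ such that the following holds in every embedded $K_n$ with $n\ge N$. If $z_1,\dots,z_m,z'_1,\dots,z'_m$ are the cycles of uniformly random pairwise disjoint quads, then $\det(\mathrm{lk}(z_i,z_j'))\ne0$ with probability at least $\delta$.

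*Proof.* We first show by induction on $m$ that, for some $N=N(m)$, every embedded $K_N$ contains pairwise disjoint 6-cycles $C_1,\dots,C_m,C_1',\dots,C_m'$ with $\det(\mathrm{lk}(C_i,C_j'))$ odd. The case $m=0$ is trivial.

Given the first $m-1$ pairs, colour each triangle $T$ on the remaining vertices by the vector $(\mathrm{lk}(T,C_j')\bmod2)_{j<m}$. If $N$ is large, Ramsey's theorem gives 21 vertices all of whose triangles have the same colour. A 6-cycle on these vertices is a sum of four triangles, so it has even linking number with each $C'_j$, $j<m$.

These 21 vertices carry a copy of $K_6$ with every edge subdivided once. By Conway–Gordon it contains disjoint 6-cycles $C_m,C_m'$ with odd linking number. The last row of the enlarged matrix is $(0,\dots,0,1)$ modulo 2. This completes the induction.

By (Q1), each 6-cycle is a linear combination of quad cycles on its own vertices. By multilinearity of the determinant, every embedded $K_N$ therefore contains $2m$ disjoint quads with nonzero determinant. Choosing first a random $N$-set and then random quads in it shows that $\delta=N^{-8m}$ works. ∎

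For a matrix $M$, let
$$\beta_j(M)=\min\{\|M-R\|_*:\operatorname{rank}R\le j\}.$$
These numbers are nonincreasing in $j$.

**Lemma 6.** For each $d\ge1$ there is $c>0$ such that, for large $k$, every embedded $K_{8k}$ contains two disjoint $k$-chains with
$$\beta_0(M)\,\beta_2(M)\cdots\beta_{2d-2}(M)\ge ck^{3d/2}.$$

*Proof.* Let $m=2d$. By Lemma 5 and averaging, we can choose the chains so that at least a fraction $\delta$ of the $m\times m$ submatrices of $M$ are nonsingular.

For $0\le j<m$, let $R_j$ attain $\beta_j=\beta_j(M)$. By (1), the mean absolute value of an entry of $M-R_j$ is at most $\sqrt2\,k^{-3/2}\beta_j$.

Choose $m$ rows and $m$ columns at random, and denote restriction to them by a prime. Put $C=2\sqrt2\,m^3/\delta$. By Markov's inequality, for each $j$ the sum of the absolute entries of $M'-R_j'$ exceeds $Ck^{-3/2}\beta_j$ with probability at most $\delta/(2m)$. So for some choice, $M'$ is nonsingular and $\|M'-R'_j\|\le Ck^{-3/2}\beta_j$ for all $j<m$.

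Since $R'_j$ has rank at most $j$, the $(j+1)$-st largest singular value of $M'$ is at most $\|M'-R_j'\|$. Since $M'$ is a nonsingular integer matrix,
$$1\le|\det M'|\le C^{2d}k^{-3d}\prod_{j<2d}\beta_j\le C^{2d}k^{-3d}(\beta_0\beta_2\cdots\beta_{2d-2})^2.\qquad∎$$

**Lemma 7.** Let
$$P(z_1,\dots,z_{2d})=\sum_\mu w_\mu\prod_{\{a,b\}\in\mu}\mathrm{lk}(z_a,z_b),$$
where $\mu$ runs over the perfect matchings of $\{1,\dots,2d\}$. Suppose that $w_{\mu_0}\ne0$ for $\mu_0=\{\{1,2\},\dots,\{2d-1,2d\}\}$. Then there is $c>0$ such that, for large $k$, every embedded $K_{8dk}$ contains $2d$ disjoint $k$-chains with sign vectors whose cycles $z_1,\dots,z_{2d}$ satisfy $|P|\ge ck^{3d/2}$.

*Proof.* Apply Lemma 6 in $d$ disjoint copies of $K_{8k}$, obtaining matrices $M_1,\dots,M_d$. The product of $\prod_h\beta_{2h-2}(M_h)$ over the $d$ cyclic renumberings of the copies is at least $(ck^{3d/2})^d$. After renumbering we may therefore assume
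$$\prod_{h=1}^d\beta_{2h-2}(M_h)\ge ck^{3d/2}.\tag{3}$$

Regard $P$ as a polynomial in the linking numbers. Let $P_h(z_1,\dots,z_{2h})$ be the coefficient of $\prod_{g>h}\mathrm{lk}(z_{2g-1},z_{2g})$. Thus $P_0=w_{\mu_0}$ and $P_d=P$.

Suppose $z_1,\dots,z_{2h-2}$ have been chosen with $P_{h-1}\ne0$. Take $z_{2h-1}=z(x)$ and $z_{2h}=z'(y)$ from the $h$-th pair of chains. Then
$$P_h=x^{\mathsf T}(P_{h-1}M_h+R)\,y,$$
where $R$ collects the matchings that do not pair $2h-1$ with $2h$. Each such term is one of the $2h-2$ linear forms $\mathrm{lk}(z(x),z_b)$, $b\le2h-2$, multiplied by a linear form in $y$. Hence $\operatorname{rank}R\le2h-2$.

We can therefore choose $x,y$ so that $|P_h|\ge|P_{h-1}|\,\beta_{2h-2}(M_h)>0$. The lemma follows from (3). ∎

**Proof of Theorem 2(a).** For each $i$, choose a chord diagram $D_i$ with $d_i$ chords on which $v_i$ has nonzero weight. Number its endpoints so that its chords are $\{1,2\},\{3,4\},\dots$. For a perfect matching $\mu$ of these endpoints, let $w_\mu$ be the weight of the diagram with chords $\mu$. This defines a polynomial $P^{(i)}$ as in Lemma 7.

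Choose $H$ large enough for the anti-concentration theorem with $\eta=1/(2t)$ and each of the degrees $2d_i$. Let
$$k=\Big\lfloor\frac{n-3r}{8H\sum_i d_i}\Big\rfloor.$$
Apply Lemma 7 on disjoint vertex sets, $H$ times for each $i$. For each $i$ we obtain $H$ families of $2d_i$ switches, each family satisfying $|P^{(i)}|\ge ck^{3d_i/2}$.

Join all the switches and all the unused vertices into $r$ disjoint oriented cycles. Do this so that the switches of each family for $v_i$ lie on the components, and in the cyclic orders, prescribed by $D_i$. The $3r$ reserved vertices ensure that no component is empty.

Now $v_i(L_\xi)$ is a function of the states $\xi$ of all the switches, so it has a unique multilinear expansion. By Lemma 4 its degree is at most $2d_i$, and the monomial of each of its $H$ families has coefficient $2^{-2d_i}P^{(i)}$. By anti-concentration,
$$\Pr\big(|v_i(L_\xi)|<2^{-2d_i-1}ck^{3d_i/2}\big)\le\frac1{2t}.$$
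Some $\xi$ avoids all $t$ of these events. ∎

## 5. The tournament embedding

Fix $n$. Call a matrix *$K$-thin* if, for every $m\ge1$, each submatrix with at most $m$ rows and at most $m$ columns has norm at most $K(mn)^{1/4}$.

**Lemma 8.** If $X$ is $K$-thin and $\alpha_i,\gamma_j$ are any real numbers, then the matrix $(X_{ij}[\alpha_i<\gamma_j])$ is $8K$-thin.

*Proof.* Fix at most $m$ rows and at most $m$ columns. List them together in increasing order of the values $\alpha_i$ and $\gamma_j$, putting columns first in ties. Then $\alpha_i<\gamma_j$ exactly when row $i$ precedes column $j$.

Pad the list to length $2^h$, where $2^{h-1}<2m\le2^h$. If row $i$ precedes column $j$, there is a unique dyadic interval with $i$ in its left half and $j$ in its right half. The entries belonging to intervals of length $2^{g+1}$ form a direct sum of submatrices of $X$, each with at most $2^g$ rows and at most $2^g$ columns. So the total norm is at most
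$$\sum_{g=0}^{h-1}K(2^gn)^{1/4}\le\frac{K(2mn)^{1/4}}{1-2^{-1/4}}\le8K(mn)^{1/4}.\qquad∎$$

**Lemma 9.** There is a skew-symmetric $n\times n$ matrix $A$, with entries $\pm1$ off the diagonal, such that for every $m$ each principal $m\times m$ submatrix has norm at most $8(mn)^{1/4}$.

*Proof.* Choose the entries above the diagonal independently and uniformly. For unit vectors $x,y$,
$$x^{\mathsf T}Ay=\sum_{i<j}A_{ij}(x_iy_j-x_jy_i),\qquad\sum_{i<j}(x_iy_j-x_jy_i)^2\le1.$$
Hoeffding's inequality gives $\Pr\big(x^{\mathsf T}Ay>4(mn)^{1/4}\big)\le e^{-8\sqrt{mn}}$.

The unit sphere of $\mathbb R^m$ has a $\frac14$-net with at most $9^m$ points. The norm of a matrix is at most twice the maximum of its bilinear form on pairs of net points. The number of choices of an $m$-set and two net points is at most
$$(en/m)^m81^m\le e^{6\sqrt{mn}},$$
where we used $\ln u\le2\sqrt u-2$. The total probability of failure is therefore at most $\sum_{m=1}^ne^{-2\sqrt{mn}}\le ne^{-2\sqrt n}<1$. ∎

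**The embedding $f_n$.** Place the vertices $1,\dots,n$ counterclockwise on a circle, so that no three chords meet at an interior point. Draw the edges as chords. Write $\min e$ for the smaller endpoint of an edge $e$. Where $e$ and $e'$ cross, let $e$ pass over $e'$ exactly when $A_{\min e,\min e'}=1$. Crossing edges have no common endpoint and $A$ is skew-symmetric, so this defines a diagram and hence an embedding.

For any oriented edges $ab$ and $cd$, put
$$I(ab,cd)=[a<c]-[a<d]-[b<c]+[b<d].$$
Suppose the four endpoints are distinct. Then $I=0$ if the chords do not cross. If they cross, $I$ is the sign of the determinant of their direction vectors. To verify this, note that reversing either edge negates both quantities, and check the six orderings with $a<b$ and $c<d$.

For fixed $cd$ we have $I(ab,cd)=g(a)-g(b)$, where $g(x)=[x<c]-[x<d]$ takes its values in $\{0,1\}$ or in $\{0,-1\}$. Therefore
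$$\Big|\sum_{e\in\pi}I(e,cd)\Big|\le1\quad\text{for every oriented walk }\pi.\tag{4}$$

Let $L$ be an oriented link in $f_n(K_n)$. List its edges as $e_1,\dots,e_s$, where $s\le n$, going in order along each component in turn. Let $\ell_{ij}$ be the sign of the crossing if $e_i$ passes over $e_j$, and $0$ otherwise. Define $s\times s$ matrices by
$$B_{ij}=A_{\min e_i,\min e_j},\qquad W_{ij}=I(e_i,e_j)B_{ij},\qquad E=\ell-\tfrac12W.$$
If $e_i$ and $e_j$ have no common endpoint, then $\ell_{ij}=I(e_i,e_j)(1+B_{ij})/2$. In that case $W_{ij}$ is the sign of their crossing, whichever edge is on top, and is $0$ if they do not cross.

**Lemma 10.** The matrix $W$ is $640$-thin. In particular $\|W\|\le640\sqrt n$. Moreover, $|\sum_{i\in U}E_{ij}|\le4$ for every $j$ and every interval $U$ of indices within one component.

*Proof.* A submatrix of $B$ with at most $m$ rows and at most $m$ columns has the form $RA'C^{\mathsf T}$, where $A'$ is a principal submatrix of $A$ of size at most $2m$. The matrices $R$ and $C$ are $0$–$1$ matrices with one $1$ in each row. They have at most two $1$s in each column, because a vertex lies on at most two edges of $L$. Hence $\|R\|,\|C\|\le\sqrt2$.

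Since $16\cdot2^{1/4}<20$, the matrix $B$ is $20$-thin. By the definition of $I$ and Lemma 8, $W$ is a signed sum of four $160$-thin matrices.

Next, $E_{ij}=\frac12I(e_i,e_j)$ unless $e_i$ and $e_j$ share an endpoint. For fixed $j$ there are at most three such $i$, and for each of them the two sides differ by at most $1$. The last assertion now follows from (4). ∎

**Proof of Theorem 1(c).** The linking number of a $p$-cycle and a $q$-cycle is half the sum of the entries of a $p\times q$ submatrix of $W$. Its absolute value is therefore at most $\frac12\|W\|\sqrt{pq}\le320\sqrt{npq}$.

Now let $L$ be a knot, based at the initial vertex of $e_1$. In a term of the Polyak–Viro formula, the four passages lie on edges with indices $i\le j\le k\le l$. These indices determine the two crossings, since two edges cross at most once. The terms with a repeated index contribute at most $\binom{s+3}4-\binom s4\le s^3$ in absolute value. The other terms sum to
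$$\sum_{i<j<k<l}\ell_{ik}\ell_{lj}=\sum_{j<k}X_{jk}Y_{jk},\qquad\text{where }X_{jk}=\sum_{i<j}\ell_{ik},\quad Y_{jk}=\sum_{l>k}\ell_{lj}.$$

By Lemma 10, any sum of consecutive rows of $\ell$ has Euclidean norm at most $320\sqrt{ns}+4\sqrt s\le324\sqrt{ns}$. Each row of $X$ and each column of $Y$ is such a sum. So $\sum X_{jk}^2$ and $\sum Y_{jk}^2$ are both at most $324^2ns^2$. By Cauchy–Schwarz,
$$|a_2(L)|\le324^2ns^2+s^3\le105000\,ns^2.\qquad∎$$

## 6. The upper bound for all finite type invariants

### 6.1. A formula in terms of crossings

Consider tangle diagrams in a disc, with $r$ ordered oriented strands and fixed endpoints. Double points are allowed. Traverse the strands in order. The *type* of a set $S$ of crossings records the following data:

- the order of the passages through the crossings of $S$ and through all the double points, and the strands on which these passages lie;
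- the upper passage and the sign of each crossing in $S$;
- for each double point, whether the second passage crosses the first from the left or from the right.

A *formula of degree $m$* is an expression $\sum_{|S|\le m}F(\text{type of }S)$, where the function $F$ does not depend on the diagram.

The next lemma is Goussarov's theorem [GPV], whose extension to tangles was noted by Roukema [R]. We include a proof based on their ideas.

**Lemma 11.** On diagrams with $j\le d$ double points, a tangle invariant $v$ of order at most $d$ is given by a formula of degree $d-j$.

*Proof.* We use downward induction on $j$, starting from the fact that $v=0$ for $j=d+1$.

For a double point $p$, let $\alpha_p$ be the arc that ends at the first passage through $p$ and begins at the preceding double-point passage on the same strand. If there is no such passage, it begins at the start of the strand. Call a diagram *clean* if no $\alpha_p$ contains a crossing.

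*Clean diagrams.* Let $T$ be clean. Let $T^\downarrow$ be obtained by changing crossings so that each is first met as an overpass. The arcs $\alpha_p$ form a forest, and each of its trees meets the boundary of the disc in one point. The complement of a regular neighbourhood of the forest is therefore a disc. In that disc $T^\downarrow$ is a descending tangle, so it is determined up to isotopy by the arrangement of its labelled endpoints. Both the planar forest and this arrangement are determined by the type of the empty set. Hence $v(T^\downarrow)$ is given by a formula of degree $0$.

Pass from $T$ to $T^\downarrow$ by changing the crossings one at a time, in order of first passage. This gives
$$v(T)=v(T^\downarrow)+\sum_x\mathrm{sign}(x)\,v(T_x).$$
Here $x$ runs over the crossings first met as underpasses. In $T_x$, the crossing $x$ has become a double point and the earlier changes have been made. The type of $S$ in $T_x$ is determined by the type of $S\cup\{x\}$ in $T$, with $x$ marked. The induction hypothesis therefore gives a formula of degree $d-j$ for clean diagrams.

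*General diagrams.* Take the double points in order of first passage. Slide each $p$ backwards along $\alpha_p$ almost to its beginning, dragging the other three branches at $p$ along as three parallel copies of $\alpha_p$. This isotopy removes all crossings from $\alpha_p$. The arcs already treated come earlier than the dragged branches and do not cross $\alpha_p$, so they remain free of crossings. After $j$ slides the diagram is clean.

In one slide, each crossing is replaced by one, three or nine crossings. They are indexed by a choice of branch for each of its passages on $\alpha_p$. The type of any set of new crossings is determined by these indices and by the type of the set of old crossings from which they come. So a formula of degree $d-j$ for the new diagram gives one for the old diagram. ∎

We also need control of the dependence on signs. The *shape* of a set of crossings is its type with the signs forgotten.

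**Lemma 12.** On diagrams without double points, an invariant $v$ of order at most $d$ is a fixed finite linear combination of sums
$$\sum_{S\text{ of shape }\sigma}\ \prod_{x\in S}h_x(\mathrm{sign}(x)).\tag{5}$$
In each such sum, every crossing $x$ of the shape $\sigma$ has a fixed function $h_x:\{\pm1\}\to\mathbb R$ and an integer *cost* $c_x\ge1$. These satisfy $\sum_xc_x\le d$, and $h_x(\varepsilon)=\varepsilon$ whenever $c_x=1$.

*Proof.* Let $t\ge0$ be an integer. By Reidemeister II moves, replace every crossing of sign $\varepsilon$ by $2t+1$ consecutive crossings with signs $\varepsilon,-\varepsilon,\dots,\varepsilon$. The same strand is on top in all of them, and both strands meet them in the same order. Apply Lemma 11 to the new diagram.

A set of new crossings consists of a set $S$ of old crossings and, for each $x\in S$, a nonempty subsequence of its replacement. The signs of this subsequence form a word $u_x$. The type of the set depends only on the shape of $S$ and the words $u_x$.

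Let $N_\varepsilon(u,t)$ be the number of subsequences with word $u$. It is the coefficient of $u$ in
$$(1+Z_\varepsilon)\big((1+Z_{-\varepsilon})(1+Z_\varepsilon)\big)^t,$$
where $Z_+$ and $Z_-$ are noncommuting variables. By the binomial theorem it is a polynomial in $t$. We obtain
$$v=\sum_S\ \sum_{(u_x):\,\sum|u_x|\le d}F\big(\text{shape of }S,(u_x)\big)\prod_{x\in S}N_{\mathrm{sign}(x)}(u_x,t).$$

This polynomial identity holds for all integers $t\ge0$, so it holds at $t=-\frac12$. For one-letter words, $N_\varepsilon(\varepsilon,t)=t+1$ and $N_\varepsilon(-\varepsilon,t)=t$. Thus $N_\varepsilon(\eta,-\frac12)=\varepsilon\eta/2$ for $\eta=\pm1$. Take $c_x=|u_x|$, and absorb the factors $\eta/2$ into the coefficients. ∎

### 6.2. An inequality for ordered sums

**Lemma 13.** Let $\{a_h,b_h\}$, $1\le h\le\rho$, be a perfect matching of $\{1,\dots,2\rho\}$ with $a_h<b_h$. Let $X_1,\dots,X_\rho$ be strictly upper triangular $s\times s$ matrices. Then
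$$\Big|\sum_{j_1<\dots<j_{2\rho}}\ \prod_hX_h(j_{a_h},j_{b_h})\Big|\le s^\rho\prod_h\|X_h\|.$$

*Proof.* Number the pairs so that $a_1<\dots<a_\rho$. For $0\le h\le\rho$, put $V_h=\{b_1,\dots,b_h,a_{h+1},\dots,a_\rho\}$.

Every set $\{t,t+1\}$ that is not a pair of the matching lies in some $V_h$. Indeed, two $a$'s lie in $V_0$ and two $b$'s lie in $V_\rho$. Otherwise $\{t,t+1\}=\{b_g,a_h\}$ with $g\ne h$. Then $a_g<b_g\le a_h+1$, so $g<h$, and both elements lie in $V_g$. If $\{t,t+1\}$ is a pair of the matching, the condition $j_t<j_{t+1}$ is imposed by triangularity.

At stage $h$, index the standard basis of $(\mathbb R^s)^{\otimes\rho}$ by the tuples $(j_{b_1},\dots,j_{b_h},j_{a_{h+1}},\dots,j_{a_\rho})$. Let $D_h$ be the diagonal $0$–$1$ matrix imposing $j_t<j_{t+1}$ for all $\{t,t+1\}\subset V_h$. Let $Y_h$ act as $X_h$ on the $h$-th tensor factor and as the identity on the others. The sum in the lemma equals
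$$\mathbf 1^{\mathsf T}D_0Y_1D_1\cdots Y_\rho D_\rho\mathbf 1,$$
where $\mathbf 1$ is the all-ones vector. The bound follows from $\|D_h\|\le1$, $\|Y_h\|=\|X_h\|$ and $|\mathbf 1|^2=s^\rho$. ∎

### 6.3. Proof of Theorem 2(b)

All implied constants depend only on $v$. Let $L$ be a link in $f_n(K_n)$, with the notation of Section 5. Cut each component at its initial vertex to obtain a tangle in the disc. There are boundedly many cyclic arrangements of the $2r$ endpoints. For each arrangement, rejoining the cut ends and evaluating $v$ gives a tangle invariant of order at most $d$. By Lemma 12, it suffices to show that each sum (5) is $O(n^{3d/2})$.

**Step 1: decomposition into blocks.** Split (5) into boundedly many sums, according to which passages of $S$ lie on a common edge. In one of these sums, let $i_1<\dots<i_u$ be the indices of the edges used. They determine $S$, because two edges cross at most once.

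The crossings of $S$ define a graph on the variables $i_1,\dots,i_u$. Call its connected components *blocks*. The cost $c(\Gamma)$ of a block $\Gamma$ is the total cost of its crossings. By connectedness, its number of variables satisfies
$$|\Gamma|\le c(\Gamma)+1.\tag{6}$$

Apart from $i_1<\dots<i_u$, the conditions on the variables are as follows. Each edge lies on its prescribed component of $L$. The prescribed overpasses occur. The chosen crossings on each edge come in the prescribed order. Each of these conditions, and each factor $h_x$, involves only one block. So the sum has the form
$$\sum_{i_1<\dots<i_u}\ \prod_\Gamma\Phi_\Gamma,\tag{7}$$
where $\Phi_\Gamma$ is a bounded function of the variables of $\Gamma$.

Call a block *small* if $|\Gamma|\le\frac32c(\Gamma)$. By (6), every block of cost at least $2$ is small. By Lemma 12, a block of cost $1$ has factor
$$[i_a\in U]\,[i_b\in U']\,\ell_{i_ai_b},$$
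where $U$ and $U'$ are the index intervals of components of $L$. Substitute $\ell=\frac12W+E$ and expand. Every block is now a small block, a $W$-block or an $E$-block.

**Step 2: removal of the $E$-blocks.** Take an $E$-block, with factor $\Phi(i_a,i_b)$. By Lemma 10, the function $G(k,j)=\sum_{i\le k}\Phi(i,j)$ satisfies $|G|\le4$. The variable $i_a$ occurs in no other factor. Summing over it replaces $\Phi$ by
$$G(i_{a+1}-1,\,i_b)-G(i_{a-1},\,i_b),$$
where $i_0=0$ and $i_{u+1}=s+1$. The remaining variables range over all strictly increasing tuples.

Treat the two terms separately. Each is a bounded function of $i_b$ and at most one other variable.

- If it depends on $i_b$ alone, regard $\{i_b\}$ as a block of cost $1$. This block is small.
- Otherwise the second variable lies in another block. Add $i_b$ to that block, multiply its factor by the term, and increase its cost by $1$. The new block satisfies (6) and has cost at least $2$, so it is small.

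In both cases we obtain a sum of the form (7) with the same total cost and fewer $E$-blocks. After at most $d$ repetitions, only small blocks and $W$-blocks remain.

**Step 3: the estimate.** Suppose $\rho$ of the blocks are $W$-blocks. The small blocks have total cost at most $d-\rho$, so their variables can be fixed in at most $n^{3(d-\rho)/2}$ ways.

Once these are fixed, the other $2\rho$ variables must increase, and each is confined to an interval. Up to a bounded factor, their sum has the form in Lemma 13. Each $X_h$ is the strictly upper triangular part of $W$ or $W^{\mathsf T}$, with some rows and columns set to zero. By Lemmas 8 and 10, $\|X_h\|\le5120\sqrt n$. Hence (7) is
$$O\big(n^{3(d-\rho)/2}\cdot n^\rho\cdot n^{\rho/2}\big)=O(n^{3d/2}).\qquad∎$$
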